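\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem*{theorem}{Theorem}
\newtheorem*{lemma}{Lemma}
\newcommand{\E}{\mathbb{E}}

\title{A one-page proof of the Boppana--Holzman bound\\ for randomly signed sums}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Boppana and Holzman proved that if $\sum v_i^2\le 1$, then more than $13/32$ of the signed sums $S=\sum\pm v_i$ satisfy $|S|\le 1$. We give a self-contained proof in under a page. An induction that merges two coefficients shows that at most half of the sums satisfy $1<|S|\le 7/3$. Markov's inequality shows that fewer than $3/32$ of them satisfy $|S|>7/3$.
\end{abstract}

\section{Introduction}

Throughout, $a_1,\dots,a_n$ are independent random signs, each uniform on $\{-1,+1\}$. The \emph{signed sum} of real numbers $v_1,\dots,v_n$ is $S=\sum_{i=1}^n a_iv_i$. We give a new proof of the following result.

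\begin{theorem}[Boppana and Holzman \cite{BH}]
If $\sum_{i=1}^n v_i^2\le 1$, then $\Pr[\,|S|\le 1\,]>\frac{13}{32}$.
\end{theorem}

\paragraph{Previous results.}
Tomaszewski asked whether this probability is always at least $1/2$ (see \cite{Guy}). Holzman and Kleitman \cite{HK} proved the bound $3/8$. Ben-Tal, Nemirovski and Roos \cite{BNR} obtained $1/3$ by a stopping-time argument, which Shnurnikov \cite{Sh} refined to give $0.36$. We know of four earlier proofs that reach $13/32$.

\begin{itemize}
\item Boppana and Holzman \cite{BH} use a stopping time $T$ and an auxiliary parameter $K$. They prove conditional bounds in five cases, average them using information on the distribution of $T$, and verify the resulting inequality for every $K$. This is the simplest earlier proof that we know.

\item Boppana, Hendriks and van Zuijlen \cite{BHZ} obtain $0.427685$ by inserting the sharp Gaussian tail bound of Bentkus and Dzindzalieta \cite{BD} into that proof.

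\item Dvo\v{r}\'ak, van Hintum and Tiba \cite{DHT} obtain $0.46$. They treat four ranges of the largest coefficient, using several stopping times, the bound of \cite{BD}, and computer-checked linear programs.

\item Keller and Klein \cite{KK} prove the optimal bound $1/2$. Their long proof has seven main cases and uses local concentration inequalities, a refined Berry--Esseen inequality, and some computer-aided checks.
\end{itemize}

\paragraph{What is new.}
Our contribution is a simpler proof of the Theorem; we do not reprove the bound $1/2$. The new ingredient is the Lemma below, a sharp bound for the probability that $1<|S|\le 7/3$. It replaces the condition $\sum v_i^2\le1$ by weaker linear conditions, and this makes a direct induction on $n$ possible. The proof needs no stopping time and no conditional moment estimates. It uses no outside result other than Markov's inequality.

\paragraph{Borrowed ideas.}
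Pairing sign vectors by a reflection goes back, in this problem, at least to the argument in \cite{BNR}, credited there to van der Wal. Combining such a pairing with a tail bound for the whole sum appears in \cite[Section~3]{DHT}, under extra restrictions on the largest coefficients. The fourth moment is used in \cite{Sh,BH}, and two large coefficients are set aside in \cite{BH}. Merging two coefficients is a standard device, used for example in Tomaszewski's proof of the sharp Khintchine inequality \cite{To}.

\section{The proof}

Let $A=[-\frac73,-1)\cup(1,\frac73]$. Two points in the same interval of $A$ are less than $\frac43$ apart, and two points in different intervals are more than $2$ apart. Hence
\begin{equation}\label{gap}
\text{the distance between two points of $A$ never lies in $[\tfrac43,2]$.}
\end{equation}

\begin{lemma}
Let $n\ge3$ and $v_1,\dots,v_n\in[0,1]$. Suppose that $v_i+v_j\le1$ whenever $3\le i<j\le n$. Then $\Pr[S\in A]\le\frac12$.
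\end{lemma}

\begin{proof}
We use induction on $n$. For $n=3$ the condition on pairs is empty, so we may assume $v_1\ge v_2\ge v_3$. With probability $\frac12$ we have $a_1=-a_2$, and then $|S|\le v_1-v_2+v_3\le1$, so $S\notin A$.

For $n\ge4$ we may assume $v_3\ge v_4\ge\dots\ge v_n$. It suffices to prove the bound conditionally on each value of the product $a_3a_4$. Given this value, the signs other than $a_4$ are still independent and uniform, and $S$ is the signed sum of the $n-1$ numbers
\[
v_1,\ v_2,\ w,\ v_5,\ \dots,\ v_n,\qquad\text{where } w=v_3+a_3a_4\,v_4\in[0,1].
\]
If $w+v_j\le1$ for all $j\ge5$, the induction hypothesis applies.

Otherwise $w+v_4>1$. This rules out $w=v_3-v_4$, so $w=v_3+v_4\ge2v_4$. Thus $\frac32w\ge w+v_4>1$, and therefore $\frac43<2w\le2$. Pair up the outcomes that differ only in the sign in front of $w$. The two sums in a pair are $2w$ apart, so by \eqref{gap} at most one of them lies in $A$.
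\end{proof}

\begin{proof}[Proof of the Theorem]
By adding zeros, changing signs and reordering, we may assume that $n\ge4$ and $1\ge v_1\ge\dots\ge v_n\ge0$. Then
\[
(v_3+v_4)^2\le 2v_3^2+2v_4^2\le v_1^2+v_2^2+v_3^2+v_4^2\le1,
\]
so the Lemma applies and gives
\begin{equation}\label{red}
\Pr[\,|S|\le1\,]\ \ge\ \tfrac12-\Pr[\,|S|>\tfrac73\,].
\end{equation}
Put $V=\E S^2=\sum_i v_i^2\le1$. Then $\E S^4=\sum_i v_i^4+6\sum_{i<j}v_i^2v_j^2\le3V^2\le 3V$, and so
\[
\E\bigl[(2S^2-1)^2\bigr]\le 12V-4V+1\le9 .
\]
If $|S|>\frac73$, then $2S^2-1>\frac{89}{9}$. By Markov's inequality,
\[
\Pr[\,|S|>\tfrac73\,]\le\frac{9}{(89/9)^2}=\frac{729}{7921}<\frac{729}{7776}=\frac3{32}.
\]
Now \eqref{red} gives $\Pr[\,|S|\le1\,]>\frac12-\frac3{32}=\frac{13}{32}$.
\end{proof}

\section{Remarks}

The proof above does not depend on anything in this section.

\paragraph{1. Better constants.}
The proof gives $\frac12-\frac{729}{7921}>0.4079$. This also exceeds the refinement $\frac{13}{32}+9\cdot10^{-6}$, which is sketched in \cite{BH} using the optimal constants in Khintchine's inequality.

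Any other tail bound can be substituted into \eqref{red}. Let $Q(x)$ be the probability that a standard normal variable exceeds $x$. Bentkus and Dzindzalieta \cite{BD} proved that if $\sum v_i^2\le1$, then $\Pr[S\ge x]\le Q(x)/(4Q(\sqrt2))$ for all real $x$. Since $Q(7/3)<0.00982$ and $Q(\sqrt2)>0.0786$, inequality \eqref{red} yields
\[
\Pr[\,|S|\le1\,]\ \ge\ \frac12-\frac{Q(7/3)}{2Q(\sqrt2)}\ >\ \frac7{16}=0.4375 .
\]
This exceeds the constant $0.427685$ obtained in \cite{BHZ} from the same tail bound.

\paragraph{2. The Lemma is sharp.}
The coefficients $(1,1,0)$ give $\Pr[S\in A]=\frac12$. The endpoint $\frac73$ cannot be increased: if $n=9$ and all coefficients equal a number $v$ slightly above $\frac13$, then $|S|\in\{3v,5v,7v\}$ with probability $2(84+36+9)/512>\frac12$. Finally, the bound $1$ on $v_i+v_j$ cannot be increased: four equal coefficients slightly above $\frac12$ give $\Pr[S\in A]=\frac58$.

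\end{document}
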